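\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The strong Novikov conjecture and the zero-in-the-spectrum conjecture for essential manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated group and let $F$ be the free group of rank two. We show that the reduced assembly map of $\Gamma$ is rationally injective if and only if zero lies in the spectrum of every rationally essential Galois covering of a closed manifold with deck group $\Gamma\times F^3\times\Z^j$. The construction, applied to a recent counterexample to injectivity, yields a closed aspherical $3$-manifold with a rationally essential Galois covering whose Laplacian is invertible in all degrees. In the positive direction, we prove for every countable group that the reduced assembly map does not kill classes detected by products of degree two classes of subexponential growth. This gives Gromov's zero-in-the-spectrum conjecture for closed aspherical symplectic manifolds whose fundamental group has subexponential Dehn function.
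\end{abstract}

\section{Introduction}

M. Gromov \cite{Gr86} conjectured that zero belongs to the spectrum of the Laplacian on the $L^2$-forms of the universal covering of a closed aspherical manifold. Higher index theory proves this in many cases \cite{Lott,Luck}, and the argument uses asphericity only to know that the fundamental class survives in the homology of the deck group. Its natural setting is therefore the following one.

Let $G$ be a finitely generated group. A \emph{manifold over $G$} is a closed connected oriented smooth manifold $M$ together with a surjection $\pi_1(M)\to G$. Denote by $\widehat M$ the associated Galois covering and by $f:M\to BG$ the classifying map. We call $M$ \emph{essential} if $f_*[M]\neq0$ in $H_*(BG;\Q)$. We say that \emph{zero is in the spectrum of $\widehat M$} if, for a metric lifted from $M$, the Laplacian on the $L^2$-forms of $\widehat M$ fails to be invertible in some degree. Throughout the paper, $F$ is the free group of rank two, and the \emph{strong Novikov conjecture} for a group $\Gamma$ means rational injectivity of the reduced assembly map
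$$\mu:K_*(B\Gamma)\longrightarrow K_*(C^*_r(\Gamma)).$$

Our main result says that the implication from index theory to the spectrum can be reversed.

\begin{theorem}\label{main}
For a finitely generated group $\Gamma$, the following are equivalent.
\begin{enumerate}[(1)]
\item The strong Novikov conjecture holds for $\Gamma$.
\item For every $j\geq0$ and every essential manifold $M$ over $\Gamma\times F^3\times\Z^j$, zero is in the spectrum of $\widehat M$.
\end{enumerate}
If $\Gamma$ is finitely presented, it suffices in (2) to consider universal coverings.
\end{theorem}

Condition (1) is known for large classes of groups, notably for those which coarsely embed into Hilbert space \cite{Yu00,STY}, and for extensions of two such groups \cite{Deng}. For these extensions, Q. Wang and Y. Zhang \cite{WZ} proved the coarse Novikov conjecture, with the zero-in-the-spectrum conjecture among their motivations, and J. Deng and L. Guo \cite{DG} later proved the coarse Baum--Connes conjecture. In the other direction, M. Farber and S. Weinberger \cite{FW} found closed manifolds whose universal coverings have no zero in the spectrum; see also \cite{HRS}. These manifolds are boundaries of thickened $3$-complexes, so they are not essential and carry no information about the assembly map.

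Counterexamples to both the coarse and the strong Novikov conjectures have recently appeared in preprints of OpenAI \cite{OAI1,OAI2}. They raise two questions: whether the spectral conclusion survives for essential manifolds, and which part of the strong Novikov conjecture remains true for all groups. Using the group of \cite{OAI2}, we answer the first question in the negative, already in dimension three.

\begin{theorem}\label{three}
There are a finitely generated torsion-free group $G$, a closed aspherical $3$-manifold $N$ over $G$, and classes $\omega\in H^2(G;\R)$ and $\alpha\in H^1(G;\R)$, such that $\langle\omega\cup\alpha,f_*[N]\rangle\neq0$ and zero is not in the spectrum of $\widehat N$.
\end{theorem}

For the second question, recall that a class $\omega\in H^2(\Gamma;\R)$ defines a central extension $1\to\R\to\Gamma_\omega\to\Gamma\to1$. We say that $\omega$ has \emph{subexponential growth} if the central subgroup $\R$ is subexponentially distorted (Definition \ref{growth}). Let $\Lambda^*(\Gamma)\subset H^*(\Gamma;\R)$ be the unital subalgebra generated by these classes and by $H^1(\Gamma;\R)$.

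\begin{theorem}\label{positive}
Let $\Gamma$ be any countable group and let $x\in K_*(B\Gamma)$. If $\langle a,\ch x\rangle\neq0$ for some $a\in\Lambda^*(\Gamma)$, then $\mu(x)$ has infinite order in $K_*(C^*_r(\Gamma))$.
\end{theorem}

\begin{corollary}\label{dehn}
Let $\Gamma$ be a finitely presented group with subexponential Dehn function, for instance an automatic group.
\begin{enumerate}[(1)]
\item If $H^*(\Gamma;\R)$ is generated in degrees at most two, then the strong Novikov conjecture holds for $\Gamma$.
\item If $M$ is a closed aspherical symplectic manifold with fundamental group $\Gamma$, then zero is in the spectrum of the universal covering of $M$.
\end{enumerate}
\end{corollary}

The closest earlier work on Theorem \ref{positive} is that of B. Hanke and T. Schick \cite{HS}. Building on \cite{CGM,Mathai}, they proved the corresponding statement for the \emph{maximal} group $C^*$-algebra with no growth condition; see \cite{ABES} for certain intermediate completions. Non-vanishing in the maximal algebra does not suffice for the spectral conclusion, as Theorem \ref{three} shows. That theorem also shows that the growth condition in Theorem \ref{positive} cannot be dropped. For bounded K\"ahler classes the spectral conclusion goes back to Gromov \cite{Gr91}. A. Connes and H. Moscovici \cite{CM} treat polynomially bounded classes of any degree, but they need the rapid decay property. Theorem \ref{positive} makes no assumption on the group.

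The proof of Theorems \ref{main} and \ref{three} starts from an even-dimensional manifold $P$ whose intersection form is hyperbolic over the reduced $C^*$-algebra. We cannot kill this form by surgery, because its Lagrangians need not be defined over the group ring. Instead, we use them to prescribe the Seifert matrix of a link in $P\times[0,1]$. The constraint on a Seifert matrix is linear, so it can be kept under approximation by the rational group ring. Surgery on the link gives a cobordism whose monodromy has spectrum near $\{\frac12,2\}$, and gluing its two ends produces the required manifold. The realization of Seifert matrices is classical \cite{Ker,Wall}, and approximation by the rational group ring is taken from \cite{FW}. The relation between hyperbolic monodromy and spectral gaps appears in \cite{Lott,AAGLZ}.

Section 2 collects the facts we need on the spectrum and the signature class. Section 3 contains the construction just described. In Section 4 we prove Theorems \ref{main} and \ref{three}, and in Section 5 we prove Theorem \ref{positive} and its corollary. Only Theorem \ref{three} relies on \cite{OAI2}.

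The covering in Theorem \ref{three} is not the universal one, and we do not settle Gromov's conjecture for universal coverings of closed aspherical manifolds. We also leave the following question open.

\medskip
\noindent{\bf Problem.} Does Theorem \ref{positive} hold for cohomology classes of subexponential growth in every degree, in particular for all bounded classes?

\section{The spectrum and the signature class}

In this section we fix notation and state the known results used later. Let $G$ be a countable group. We write $A$ for the norm closure of $\R G$ in $C^*_r(G)$. Thus $A\otimes_\R\C=C^*_r(G)$, and $\Q G$ is dense in $A$. Modules are right modules, and sesquilinear forms are linear in the second variable. For a complex $X$ with a map to $BG$, we denote by $C_*(X;A)$ and $H_*(X;A)$ the cellular chains and the homology with local coefficients in $A$, and similarly for other rings containing $\Z G$.

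\begin{proposition}[\cite{Lott,HRS,Luck}]\label{spec}
Let $M$ be a manifold over $G$. Zero is not in the spectrum of $\widehat M$ if and only if $H_*(M;C^*_r(G))=0$, that is, if and only if $C_*(M;C^*_r(G))$ is contractible.
\end{proposition}

\begin{proposition}[{\cite[Theorem 3]{FW}, \cite{HRS}}]\label{FW}
There is a finite connected complex $Y$ with $\pi_1(Y)=F^3$ such that $C_*(Y;C^*_r(F^3))$ is contractible.
\end{proposition}

The real part of a contraction is again a contraction. Hence, if $G=G'\times F^3$ and $X$ is any complex with a map to $BG'$, then
\begin{equation}\label{acyclic}
H_*(X\times Y;A)=0.
\end{equation}

For $\eps=\pm1$, let $W^\eps(A)$ be the Witt group of nonsingular $\eps$-Hermitian forms on finitely generated projective $A$-modules. If a form represents zero, then it becomes hyperbolic after adding the hyperbolic form on a free module. Over the complex algebra $C^*_r(G)$, the decomposition into positive and negative parts identifies both Witt groups with $K_0(C^*_r(G))$.

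Let $P$ be a closed oriented manifold of dimension $2k$ with a map $f:P\to BG$, and let $D_P$ be its signature operator. The class $\ch f_*[D_P]$ lies in $\bigoplus_{i\geq0}H_{2k-4i}(BG;\Q)$, and its component of degree $2k$ is a nonzero multiple of $f_*[P]$. The next statement combines the Mishchenko--Ranicki symmetric signature with its analytic description.

\begin{proposition}[\cite{Ran,KM,HR}]\label{sign}
Put $\eps=(-1)^k$. There is a homomorphism $w:\Omega^{SO}_{2k}(BG)\to W^\eps(A)$ with the following properties.
\begin{enumerate}[(1)]
\item If $C_*(P;A)$ is chain equivalent to a finitely generated projective module $H$ in degree $k$, then $w(P)$ is the class of the intersection form on $H$, which is nonsingular.
\item The complexification of $w(P)$ is, up to sign, $\mu(f_*[D_P])\in K_0(C^*_r(G))$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{witt}
\begin{enumerate}[(1)]
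\item If $\mu(f_*[D_P])$ has finite order, then so does $w(P)$.
\item If $P$ is a manifold over $G$ and zero is not in the spectrum of $\widehat P$, then $\mu(f_*[D_P])=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking real parts of forms defines a homomorphism $W^\eps(C^*_r(G))\to W^\eps(A)$, whose composition with complexification is multiplication by $2$. This gives (1). In (2), the complex $C_*(P;A)$ is contractible by Proposition \ref{spec}, so $w(P)=0$.
\end{proof}

\section{Seifert matrices and cobordisms with hyperbolic monodromy}

Throughout this section, $P$ is a manifold over $G$ of dimension $2k$, and $\eps=(-1)^k$. We assume that
\begin{equation}\label{parity}
\text{either $k\geq4$ is even, or $k=1$ and $G$ is torsion-free.}
\end{equation}
Call a map $S^k\to\widehat P$ \emph{admissible} if the pull-back of the tangent bundle is stably trivial. The homology classes of admissible spheres form a $\Z G$-submodule of $H_k(\widehat P;\Z)$. We denote the equivariant intersection form by $\lambda$. Our aim is the following result.

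\begin{theorem}\label{construction}
Suppose that
\begin{enumerate}[(a)]
\item $C_*(P;A)$ is chain equivalent to a finitely generated free module $H$ in degree $k$;
\item $H$ is generated over $A$ by classes of admissible spheres;
\item the form $(H,\lambda)$ is hyperbolic.
\end{enumerate}
Then there is a manifold $N$ over $G\times\Z$, obtained from $P\times S^1$ by surgeries on $k$-spheres and bordant to it over $B(G\times\Z)$, such that zero is not in the spectrum of $\widehat N$.
\end{theorem}

Write $\mathcal B=C^*_r(G\times\Z)$, and let $z\in\mathcal B$ be the central unitary given by the generator of $\Z$. We begin with the algebraic step.

\begin{lemma}\label{algebra}
Under the assumptions of Theorem \ref{construction}, there are admissible spheres $x_1,\dots,x_r$ which form a basis of $H$, and a matrix $B\in M_r(\Z G)$, such that
$$B+\eps B^*=\big(\lambda(x_i,x_j)\big)_{i,j}$$
and $B+\eps zB^*$ is invertible in $M_r(\mathcal B)$.
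\end{lemma}

\begin{proof}
By (b), the rational multiples of admissible classes are dense in $H$. Bases form an open subset of $H^r$, so after clearing denominators we obtain a basis $x_1,\dots,x_r$ of admissible classes. Its Gram matrix $L\in M_r(\Z G)$ satisfies $L^*=\eps L$ and is invertible over $A$.

By (c), $H$ is the direct sum of two Lagrangians. Let $J\in M_r(A)$ be $1$ on the first and $-1$ on the second. Then $J^2=1$ and $J^*L=-LJ$. Put $B_0=\frac12L(1+3J)$. We have $\eps B_0^*=\frac12L(1-3J)$, so that $B_0+\eps B_0^*=L$ and
$$B_0+\eps zB_0^*=L\Big((2-z)\,\frac{1+J}2+(2z-1)\,\frac{1-J}2\Big).$$
This matrix is invertible, because $\frac12(1\pm J)$ are complementary idempotents and $z$ is a central unitary.

Choose $E\in M_r(\Q G)$ close to $B_0$, and put $B=\frac12(L+E-\eps E^*)$. Then $B+\eps B^*=L$ holds exactly, and $B$ is close to $B_0$. Hence $B+\eps zB^*$ is invertible if the approximation is good enough. Finally, take a positive integer $d$ with $d^2B\in M_r(\Z G)$, and replace $x_i$ and $B$ by $dx_i$ and $d^2B$.
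\end{proof}

Next we define linking numbers. Let $a$ and $c$ be $k$-spheres in $\widehat P\times[0,1]$ whose images in $P\times[0,1]$ are disjoint. After a small perturbation, their projections to $P$ meet transversally. Each crossing carries a sign and an element of $G$, and the sum of these contributions is $\lambda(a,c)$. Let $\ell(a,c)\in\Z G$ be the sum over those crossings at which $c$ lies above $a$. Then
\begin{equation}\label{crossing}
\ell(a,c)+\eps\,\ell(c,a)^*=\lambda(a,c).
\end{equation}
Up to a universal sign, $\ell(a,c)$ is the equivariant intersection number of $a$ with the vertical chain joining $c$ to $\widehat P\times\{0\}$. In particular, it is unchanged by homotopies which keep the two images disjoint.

\begin{lemma}\label{link}
Let $x_i$ and $B$ be as in Lemma \ref{algebra}. There are disjoint framed embedded $k$-spheres $a_1,\dots,a_r$ in $P\times(0,1)$, with lifts representing the homology classes $x_1,\dots,x_r$, such that $\ell(a_i,a_j')=B_{ij}$ for all $i,j$. Here $a_j'$ is the parallel copy of $a_j$ given by the framing.
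\end{lemma}

\begin{proof}
Since $\dim(P\times(0,1))=2k+1$, general position provides disjoint embedded spheres $a_i$ representing the $x_i$. Their normal bundles are stably trivial of rank $k+1$, hence trivial. Choose framings and put $B'_{ij}=\ell(a_i,a_j')$.

We have $\ell(a_i',a_j)=\ell(a_i,a_j')$ for all $i,j$. For $i\ne j$ this is clear. For $i=j$, a half turn in a framed normal plane interchanges $a_i$ and $a_i'$. Thus \eqref{crossing} gives $B'+\eps B'^*=(\lambda(x_i,x_j))$, and the difference $\Delta=B-B'$ satisfies $\Delta+\eps\Delta^*=0$.

Now form the connected sum of $a_j$ with a small meridian sphere of $a_i$, along a thin tube. The meridian can be given either orientation. The tube can be chosen to realize any $g\in G$, since $\pi_1(P)\to G$ is onto. This operation preserves the homology classes and the triviality of the normal bundles. If $e_{ij}$ denotes a matrix unit, it changes $B'$ by
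$$\pm\big(g\,e_{ij}-\eps g^{-1}e_{ji}\big),$$
and this includes the case $i=j$. When $k=1$, the identity coefficient of $B'_{jj}$ can moreover be given any integer value by changing the framing.

If $\eps=1$, every integral matrix with $\Delta^*=-\Delta$ is a sum of the displayed matrices: the coefficient of an element with $g^2=1$ in a diagonal entry is necessarily zero. If $\eps=-1$, then $G$ has no elements of order two by \eqref{parity}, and every integral matrix with $\Delta^*=\Delta$ is a sum of the displayed matrices and integer multiples of the $e_{jj}$. In both cases finitely many operations turn $B'$ into $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}:]
Let $V$ be the result of surgery on the framed link of Lemma \ref{link}. It is a cobordism from $P$ to $P$; denote the bottom and top inclusions by $i_0$ and $i_1$. The spheres lift to $\widehat P$, so the map to $BG$ extends over the trace of the surgeries.

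We compute homology with coefficients in $\mathcal B$. By (a), $H_*(P)$ is concentrated in degree $k$, where it is free on $x_1,\dots,x_r$. Let $V_0\subset P\times[0,1]$ be the exterior of the link. By excision, $H_q(P\times[0,1],V_0)$ is $\mathcal B^r$ for $q=k+1$ and $q=2k+1$, and is zero otherwise. The long exact sequence then shows that $H_*(V_0)$ is concentrated in degrees $k$ and $2k$, with the following bases.
\begin{itemize}
\item $H_k(V_0)$ is free on the classes $i_0(x_j)$ and the meridians $m_1,\dots,m_r$. We orient the meridians so that $\ell(a_i,m_i)=1$.
\item $H_{2k}(V_0)$ is free on the boundaries of the $r$ tubular neighborhoods.
\end{itemize}
Pushing a sphere $c$ in $V_0$ vertically down to $P\times\{0\}$ produces one meridian for each crossing with the link. Therefore, in $H_k(V_0)$,
$$a_j'=i_0(x_j)+\sum_im_iB_{ij},\qquad i_1(x_j)=i_0(x_j)+\sum_im_i\,\lambda(x_i,x_j).$$

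The manifold $V$ is obtained from $V_0$ by attaching $r$ cells of dimension $k+1$ along the $a_j'$, and $r$ cells of dimension $2k+1$. The boundaries of the latter cells form the above basis of $H_{2k}(V_0)$. The classes $a_j'$ and $m_i$ together form a basis of $H_k(V_0)$. Hence $H_*(V)$ is concentrated in degree $k$, where it is free on the meridians. In this basis, the maps induced by the two inclusions are
$$(i_0)_*=-B,\qquad (i_1)_*=\big(\lambda(x_i,x_j)\big)-B=\eps B^*.$$

Let $N$ be obtained by gluing the two ends of $V$. The map to $BG$ and the class dual to $P$ define a surjection $\pi_1(N)\to G\times\Z$. By construction, $N$ arises from $P\times S^1$ by surgeries over $B(G\times\Z)$. In the Mayer--Vietoris sequence
$$\cdots\longrightarrow H_q(P)\xrightarrow{\ (i_0)_*-z(i_1)_*\ }H_q(V)\longrightarrow H_q(N)\longrightarrow H_{q-1}(P)\longrightarrow\cdots,$$
the labeled map is $-(B+\eps zB^*)$ for $q=k$, and is a map between zero modules for $q\neq k$. By Lemma \ref{algebra} it is always an isomorphism. Thus $H_*(N;\mathcal B)=0$, and Proposition \ref{spec} completes the proof.
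\end{proof}

\section{Reduction to the middle dimension and proof of the main theorem}

We first give a criterion for the hypotheses of Theorem \ref{construction}. A map $P\to K$ is called $k$-connected if $\pi_q(K,P)$ is trivial for $q\leq k$.

\begin{lemma}\label{middle}
Let $K$ be a connected complex with a map to $BG$ which is surjective on $\pi_1$, and suppose that $H_*(K;A)=0$. Let $P$ be a closed oriented $2k$-manifold with a $k$-connected map to $K$, such that the stable tangent bundle of $P$ is pulled back from $K$. If $w(P)=0$, then the connected sum of $P$ with sufficiently many copies of $S^k\times S^k$ satisfies (a), (b) and (c) of Theorem \ref{construction}.
\end{lemma}

\begin{proof}
Up to homotopy, $K$ is obtained from $P$ by attaching cells of dimension at least $k+1$. As $H_*(K;A)=0$, it follows that $H_q(P;A)=0$ for $q<k$, and that $H=H_k(P;A)$ is generated by the attaching spheres of the $(k+1)$-cells. These spheres are null-homotopic in $K$. Hence they lift to $\widehat P$ and are admissible.

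Since its homology vanishes below degree $k$, the finite free complex $C_*(P;A)$ is chain equivalent to a finite projective complex in degrees $\geq k$. By Poincar\'e duality, it is also chain equivalent to a finite projective complex in degrees $\leq k$. The latter complex is exact below its top degree, so it splits. Thus $H$ is finitely generated and projective, and $C_*(P;A)$ is chain equivalent to $H$ in degree $k$. Moreover $H$ is stably free, because $C_*(P;A)$ is free.

By Proposition \ref{sign}, $(H,\lambda)$ represents zero in $W^\eps(A)$. Each connected sum with $S^k\times S^k$ adds the hyperbolic form on a free module of rank one, with an admissible basis. After enough such sums, the module is free and the form is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}:]
Assume (1). For a free group $F_s$ of rank $s\geq1$, the Pimsner--Voiculescu sequence \cite{PV} gives
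$$K_*(C^*_r(\Gamma\times F_s))\cong K_*(C^*_r(\Gamma))\oplus K_{*-1}(C^*_r(\Gamma))^s,$$
compatibly with assembly. So the strong Novikov conjecture holds for all the groups $\Gamma\times F^3\times\Z^j$. Let $M$ be an essential manifold over one of them, and suppose that zero is not in the spectrum of $\widehat M$. After multiplying by $S^1$ and increasing $j$ if necessary, we may assume that $\dim M$ is even. Then $\ch f_*[D_M]\neq0$, whereas $\mu(f_*[D_M])=0$ by Lemma \ref{witt}. This contradiction proves the known implication from (1) to (2).

Now assume that (1) fails. We construct an essential manifold violating (2) in three steps.

\emph{Step 1: normalizing a class in the kernel.} Take a nonzero element $x$ in the kernel of $\mu\otimes\Q$. The assembly map respects external products, so the product of $x$ with the Dirac class of a torus $T^j$ lies in the kernel for $\Gamma\times\Z^j$. Multiplying by $S^1$ if necessary, we may assume that $x$ is even.

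Complex conjugation commutes with $\mu$ and acts on the component of $\ch x$ of degree $2i$ by $(-1)^i$. We may therefore replace $x$ by a nonzero eigencomponent, so that all degrees occurring in $\ch x$ are congruent modulo $4$. Multiplying by another torus, we obtain a group $\Gamma'=\Gamma\times\Z^j$ and a class $x\in K_0(B\Gamma')\otimes\Q$ with
$$\mu(x)=0,\qquad \ch x=x_{2k}+x_{2k-4}+\cdots+x_0,\qquad x_{2k}\neq0,$$
where $k\geq4$ is even and $x_q\in H_q(B\Gamma';\Q)$.

\emph{Step 2: representing the class by a manifold.} The map
$$\Omega^{SO}_{2k}(B\Gamma')\otimes\Q\longrightarrow\bigoplus_{i\geq0}H_{2k-4i}(B\Gamma';\Q),\qquad[P,f]\mapsto\ch f_*[D_P],$$
is surjective. Indeed, by Thom's theorem every class of degree $2k-4i$ is a rational multiple of $f_*[X]$ for some closed oriented manifold $X$. The image of $X\times\C P^{2i}$ is $\ch f_*[D_X]$, which is a nonzero multiple of $f_*[X]$ modulo terms of lower degree. Surjectivity follows by induction on the degree.

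So there is a closed oriented $2k$-manifold $P_0\to B\Gamma'$ such that $f_*[D_{P_0}]$ is rationally a nonzero multiple of $x$. In particular $f_*[P_0]\neq0$ in rational homology. Put $G=\Gamma'\times F^3$, and map $P_0$ to $BG$ through the inclusion $\Gamma'\subset G$. By Lemma \ref{witt}, $w(P_0)$ has finite order. Replacing $P_0$ by a disjoint union of copies of itself, we may assume that $w(P_0)=0$.

\emph{Step 3: surgery.} Choose a finite connected subcomplex $K_0\subset B\Gamma'$ which contains the image of $P_0$ and whose fundamental group maps onto $\Gamma'$. If $\Gamma$ is finitely presented, choose it so that $\pi_1(K_0)=\Gamma'$. Let $\mathrm{Gr}$ be a simply connected Grassmannian of oriented planes receiving the normal Gauss map of $P_0$, and put
$$K=K_0\times\mathrm{Gr}\times Y,$$
with $Y$ as in Proposition \ref{FW}. By \eqref{acyclic}, $H_*(K;A)=0$.

Map $P_0$ to $K$ by the given map, the Gauss map and a constant map. The normal bundle of $P_0$ is then pulled back from the finite complex $K$. By surgery below the middle dimension \cite[Theorem 1.2]{Wall}, $P_0$ is bordant over $K$ to a manifold $P$ with the same property for which $P\to K$ is $k$-connected. We have $w(P)=0$. Lemma \ref{middle} and Theorem \ref{construction} now give a manifold $N$ over
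$$G\times\Z=\Gamma\times F^3\times\Z^{j+1}$$
such that zero is not in the spectrum of $\widehat N$. Its fundamental class maps to $f_*[P_0]\times[S^1]$, so $N$ is essential. Thus (2) fails.

Finally, suppose that $\Gamma$ is finitely presented. Then $\pi_1(P)=\pi_1(K)=G$. Surgeries on $k$-spheres in dimension $2k+1$ do not change the fundamental group, as $k\geq4$. Hence $\pi_1(N)=G\times\Z$, and $\widehat N$ is the universal covering.
\end{proof}

For Theorem \ref{three} we use the following result; see also the account in \cite{Xie}.

\begin{theorem}[\cite{OAI2}]\label{wild}
There are a finitely generated torsion-free group $G_0$, a subgroup $\Z^2\subset G_0$, and a class $\omega\in H^2(G_0;\R)$ which pairs nontrivially with the torus $B\Z^2$, such that the Bott class in $K_0(C^*_r(\Z^2))$ maps to zero in $K_0(C^*_r(G_0))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{three}:]
Put $G_1=G_0\times F^3$ and $K=BG_0\times Y$, and let $A$ be the real reduced algebra of $G_1$. Then $\pi_1(K)=G_1$, and $H_*(K;A)=0$ by \eqref{acyclic}. The signature class of the torus $T^2=B\Z^2$ is twice the Bott class, up to sign. By Theorem \ref{wild} and Lemma \ref{witt}, some nonempty disjoint union of copies of $T^2\to K$ has $w=0$.

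By adding tubes, turn this union into a connected surface $P\to K$ whose fundamental group maps onto $G_1$. This does not change the bordism class. The tangent bundle of $P$ is stably trivial, so Lemma \ref{middle} and Theorem \ref{construction} apply with $k=1$. We obtain a $3$-manifold $N$ over $G=G_1\times\Z$ such that zero is not in the spectrum of $\widehat N$. If $\alpha$ is the projection to the last factor, then $\langle\omega\cup\alpha,f_*[N]\rangle=\pm\langle\omega,f_*[P]\rangle\neq0$.

It remains to make $N$ aspherical. Suppose that $N=N_1\#N_2$, and let $Q_1,Q_2\subset G$ be the images of the two fundamental groups. Use homology with coefficients in the group von Neumann algebra of $G$. It vanishes for $N$, so the Mayer--Vietoris sequence gives an isomorphism
$$H_0(S^2)\cong H_0(N_1)\oplus H_0(N_2).$$
Taking von Neumann dimensions yields $1=1/|Q_1|+1/|Q_2|$. Since $G$ is torsion-free, one of the two subgroups, say $Q_2$, is trivial. The classifying map of $N$ then factors up to homotopy through the collapse $N\to N_1$, which has degree one. By Poincar\'e duality, $H_*(N_1;C^*_r(G))$ is a direct summand of $H_*(N;C^*_r(G))=0$. So $N_1$ has all the properties that we established for $N$.

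By the prime decomposition theorem, we may thus assume that $N$ is prime. Its fundamental group maps onto $G$, so it is infinite and not cyclic. Hence $N$ is irreducible, and it is aspherical by the sphere theorem.
\end{proof}

\section{Twisted group algebras and classes of subexponential growth}

In this section we prove Theorem \ref{positive}. We follow Hanke and Schick \cite{HS} in twisting the regular representation by small multiples of a $2$-cocycle. The twisted algebras need not vary continuously in norm, so a class which vanishes in $K_0(C^*_r(\Gamma))$ may become nonzero after twisting. The new point is that its trace is then smaller than every power of the twisting parameter, whereas the index theorem makes this trace a polynomial.

Let $\Gamma$ be a countable group and let $\omega\in H^2(\Gamma;\R)$. Since $\R$ is divisible, the central extension $\Gamma_\omega$ has a section $g\mapsto\tilde g$ which preserves the identity and inverses. Define the cocycle $c$ by $\tilde g\tilde h=c(g,h)\,\widetilde{gh}$, where $\R$ is regarded as a central subgroup. Then $c(g,e)=c(e,g)=c(g,g^{-1})=0$.

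\begin{definition}\label{growth}
For a finite symmetric set $S\subset\Gamma$ containing $e$, put
$$D_S(m)=\max\big\{|r|:\ r\in\R\subset\Gamma_\omega,\ \ r=\tilde s_1\cdots\tilde s_m\text{ for some }s_1,\dots,s_m\in S\big\}.$$
The class $\omega$ has \emph{subexponential growth} if $\lim_{m\to\infty}\frac1m\log(1+D_S(m))=0$ for every such $S$.
\end{definition}

A change of section alters $D_S(m)$ by $O(m)$, so the condition depends only on $\omega$. Classes of subexponential growth form a vector space, since the element $r$ attached to a word depends linearly on $c$. They are stable under pull-back by homomorphisms. They include all products of two classes of degree one, for which $D_S(m)=O(m^2)$.

For $t\in\R$, define unitaries on $\ell^2(\Gamma)$ by
$$u_t(g)\delta_h=e^{itc(g,h)}\delta_{gh}.$$
They satisfy $u_t(g)u_t(h)=e^{itc(g,h)}u_t(gh)$ and $u_t(g)^*=u_t(g^{-1})$. Let $A_t$ be the $C^*$-algebra that they generate, so that $A_0=C^*_r(\Gamma)$. The vector $\delta_e$ defines a faithful normal trace on $A_t''$. We extend it to a trace $\tau$ on $M_n(A_t'')$ with $\tau(1)=n$, and extend $u_t$ linearly to $M_n(\C\Gamma)$. For $b=\sum_sb_ss\in M_n(\C\Gamma)$, put $\|b\|_1=\sum_s\|b_s\|$. Let $\chi$ be the characteristic function of $(\frac12,\infty)$.

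\begin{lemma}\label{estimate}
Let $q\in M_n(\C)$ be a projection, and let $b\in M_n(\C\Gamma)$ be self-adjoint and supported in $S$, with $\|u_0(b)\|\leq\frac1{10}$. If $|t|\,\|b\|_1D_S(2m)\leq\frac1{10}$, then
$$\big|\tau\big(\chi(q+u_t(b))\big)-\operatorname{rank}q\big|\leq n\,(4/25)^m.$$
\end{lemma}

\begin{proof}
For each $g\in S^m$, choose a word of length $m$ in $S$ representing $g$. The product of the lifts of its letters has the form $\beta(g)\tilde g$ with $\beta(g)\in\R$. Put $\beta=0$ outside $S^m$. For $g\in S^{m-1}$, choose the word with first letter $e$. Comparing the words for $g$ and for $sg$, we get
$$|c(s,g)+\beta(g)-\beta(sg)|\leq D_S(2m)\qquad(s\in S,\ g\in S^{m-1}).$$
Let $U$ be multiplication by $e^{it\beta}$, and put $T=U^*u_t(b)U$. We have
$$U^*u_t(s)U\delta_g=e^{it(c(s,g)+\beta(g)-\beta(sg))}\delta_{sg}.$$
So every $\xi\in\ell^2(\Gamma;\C^n)$ supported in $S^{m-1}$ satisfies
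$$\|T\xi\|\leq\big(\|u_0(b)\|+|t|\,\|b\|_1D_S(2m)\big)\|\xi\|\leq\tfrac15\|\xi\|.$$
The operator $T$ maps vectors supported in $S^i$ to vectors supported in $S^{i+1}$. Applying the estimate $m$ times to the vectors supported at $e$, we obtain
$$\tau\big(u_t(b)^{2m}\big)\leq n\,25^{-m}.$$
Let $E$ be the spectral projection of $|u_t(b)|$ for $[\frac12,\infty)$. By Chebyshev's inequality, $\tau(E)\leq n(4/25)^m$.

Put $p=\chi(q+u_t(b))$. A unit vector $\xi\in\ker E$ satisfies $|\langle u_t(b)\xi,\xi\rangle|<\frac12$. If also $q\xi=0$, then $\langle(q+u_t(b))\xi,\xi\rangle<\frac12$, so $\xi$ is not in the range of $p$. If instead $q\xi=\xi$, then this quantity exceeds $\frac12$, so $\xi$ is not in the kernel of $p$. Thus
$$p\wedge(1-q)\wedge(1-E)=0,\qquad(1-p)\wedge q\wedge(1-E)=0.$$
Three projections with zero meet have total trace at most $2n$. The two equalities therefore give $|\tau(p)-\tau(q)|\leq\tau(E)$.
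\end{proof}

Let $\mu_{\max}$ be the assembly map with values in $K_*(C^*_{\max}(\Gamma))$. For $x\in K_0(B\Gamma)$, consider the polynomial
$$R_x(t)=\sum_{j\geq0}\frac1{j!}\Big(\frac t{2\pi}\Big)^j\langle\omega^j,\ch x\rangle.$$
The next proposition is the argument of \cite{HS}, in the form that we need. Orientation conventions may replace $t$ by $-t$ in $R_x$; this has no effect on what follows.

\begin{proposition}\label{index}
Suppose that $\mu_{\max}(x)=[p]-[q]$, with projections $p\in M_n(C^*_{\max}(\Gamma))$ and $q\in M_n(\C)$. Let $a\in M_n(\C\Gamma)$ be self-adjoint with $\|a-p\|_{\max}<\frac1{10}$, and let $t_m\to0$. Then, for all large $m$,
$$\tau\big(\chi(u_{t_m}(a))\big)-\operatorname{rank}q=R_x(t_m).$$
\end{proposition}

\begin{proof}
Put $\mathcal A=\prod_mA_{t_m}$ and $\mathcal Q=\mathcal A/\bigoplus_mA_{t_m}$. Since $t_m\to0$, the sequence $(u_{t_m})$ defines a unitary representation of $\Gamma$ in $\mathcal Q$, and hence a homomorphism $\phi:C^*_{\max}(\Gamma)\to\mathcal Q$. For large $m$, the spectrum of $u_{t_m}(a)$ avoids $[\frac14,\frac34]$. Put $p_m=\chi(u_{t_m}(a))$ for these $m$, and $p_m=0$ for the others. The image of $(p_m)$ over $\mathcal Q$ is $\chi(\phi(a))$, which is equivalent to $\phi(p)$.

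Write $x=f_*[D]$, where $f:M\to B\Gamma$ and $D$ is a twisted Dirac operator on a closed even-dimensional spin$^c$ manifold $M$ \cite{BHS}. Choose a finite open cover of $M$ trivializing the $\Gamma$-covering, with transition functions $g_{ij}$, and a subordinate smooth partition of unity $(\rho_l)$. Put
$$\varphi_{ij}=-\sum_l\rho_l\,c(g_{ij},g_{jl}).$$
The cocycle identity gives $\varphi_{ij}+\varphi_{jk}+c(g_{ij},g_{jk})=\varphi_{ik}$. Therefore the functions $e^{it\varphi_{ij}}u_t(g_{ij})$ are the transition functions of a bundle $\mathcal V_t$ of free $A_t$-modules of rank one.

The forms $d\varphi_{ij}$ are a \v Cech cocycle of scalar $1$-forms. Trivializing it by the partition of unity gives a connection on $\mathcal V_t$ with scalar curvature $it\Omega$, where $\Omega$ is a closed form representing $\pm f^*\omega$. By the Mishchenko--Fomenko index theorem, in the form of \cite{Schick}, the trace of the index of $D$ twisted by $\mathcal V_t$ is $R_x(t)$.

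The bundles $\mathcal V_{t_m}$ assemble to a smooth bundle $\mathcal V$ of $\mathcal A$-modules. Over $\mathcal Q$, the factors $e^{it_m\varphi_{ij}}$ become $1$, so $\mathcal V$ becomes the flat bundle defined by $\phi$. Hence the index of $D$ twisted by $\mathcal V$ maps to $\phi_*\mu_{\max}(x)$ in $K_0(\mathcal Q)$, and so does $[(p_m)]-[q]$. Their difference comes from $\bigoplus_mK_0(A_{t_m})$. Thus their components in $K_0(A_{t_m})$ agree for large $m$, and we conclude by taking traces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}:]
After replacing $x$ by a multiple, it suffices to show that $\mu(x)=0$ implies that $\ch x$ annihilates $\Lambda^*(\Gamma)$. If $x$ is odd, we pass to $x\times[S^1]$ and $\Gamma\times\Z$, and multiply the cohomology class by the generator of $H^1(\Z;\R)$. So assume that $x$ is even. The even part of $\Lambda^*(\Gamma)$ is spanned by products of degree two classes of subexponential growth. By polarization, it is spanned by the powers $\omega^j$, $j\geq0$, of single such classes. We must therefore show that $R_x=0$ whenever $\omega$ has subexponential growth.

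Let $I$ be the kernel of $C^*_{\max}(\Gamma)\to C^*_r(\Gamma)$. As $\mu(x)=0$, the class $\mu_{\max}(x)$ comes from $K_0(I)$. Hence $\mu_{\max}(x)=[p]-[q]$ for projections $p\in M_n(C^*_{\max}(\Gamma))$ and $q\in M_n(\C)$ with $p-q\in M_n(I)$. Choose $a$ as in Proposition \ref{index}, and put $b=a-q$. Since $p$ and $q$ have the same image over $C^*_r(\Gamma)$, we have $\|u_0(b)\|<\frac1{10}$.

Choose a finite symmetric set $S$ containing $e$ and the support of $b$, and put
$$t_m=\frac1{m+10\|b\|_1D_S(2m)}.$$
Then $t_m\to0$. By Proposition \ref{index} and Lemma \ref{estimate},
$$|R_x(t_m)|\leq n\,(4/25)^m\qquad\text{for all large }m.$$
If the polynomial $R_x$ were nonzero, there would be $C>0$ and $d\geq0$ with $|R_x(t)|\geq Ct^d$ for all small $t>0$. This is incompatible with the last inequality, because $\frac1m\log t_m\to0$. Hence $R_x=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dehn}:]
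Let $\delta$ be the Dehn function of a finite presentation of $\Gamma$, and let $\omega\in H^2(\Gamma;\R)$. Each defining relator lifts to a central element of $\Gamma_\omega$. Expressing a trivial word as a product of conjugates of relators, we obtain
$$D_S(m)\leq C\delta(Cm)+Cm,$$
with $C$ depending only on $S$, the presentation and the section. Thus every class of degree two has subexponential growth.

In case (1), it follows that $\Lambda^*(\Gamma)=H^*(\Gamma;\R)$. Since the Chern character is a rational isomorphism, Theorem \ref{positive} gives the assertion. In case (2), let $\dim M=2k$, and let $\omega\in H^2(M;\R)=H^2(\Gamma;\R)$ be the symplectic class. Then $\langle\omega^k,\ch[D_M]\rangle$ is a nonzero multiple of the symplectic volume. By Theorem \ref{positive}, $\mu([D_M])\neq0$, and Lemma \ref{witt} shows that zero is in the spectrum of the universal covering.
\end{proof}

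\end{document}
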